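\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Pythagoras numbers of rational function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every integer $n\ge 2$ is the pythagoras number of a rational
function field $K(X)$ over a real field $K$. For uniquely ordered fields $K$ we
show that $p(L)\le p(K)+1$ for all algebraic extensions $L/K$, and that
$p(K(X))\le p(K)+2$ if $p(K)$ is even. The first bound is attained for every
value of $p(K)$, and the second for every even value.
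\end{abstract}

\maketitle

\section{Introduction}

The \textit{pythagoras number} $p(K)$ of a field $K$ is the least $m$ such that
all sums of squares in $K$ are sums of $m$ squares, or $\infty$ if there is no
such $m$. For a nonreal field it has the form $2^k$ or $2^k+1$. Hoffmann
\cite{Ho-99} proved that among real fields all positive integers occur. His
fields are unions of infinite towers of function fields, and the construction
gives no upper bound after a variable is adjoined. Becher and Zaninelli
\cite{BZ} point out that no real field, finitely generated over a proper
subfield, was known to have a finite pythagoras number other than $2^k$ or
$2^k+1$.

Our first main result (\Cref{main}) is that for every $m\ge1$ there is a
uniquely ordered field $K$ with
\[p(K)=m \qquad\text{and}\qquad p(K(X))=m+1 .\]
Thus the finite pythagoras numbers of rational function fields $K(X)$ over real
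fields are exactly the integers $n\ge2$.

The other main results concern the growth of the pythagoras number. Let $K$ be
any uniquely ordered field with $p(K)=m<\infty$. We show in \Cref{upper} that
\[p(F)\le 2^n\bigl(1+\lceil m/2^n\rceil\bigr)\]
for every extension $F/K$ of transcendence degree $n$. In particular
$p(L)\le m+1$ if $L/K$ is algebraic, whatever its degree, and
$p(K(X))\le m+2$ if $m$ is even. The theorem holds for a larger class of
fields, and the bound for $K(X)$ also holds for all real fields with finitely
many orderings (\Cref{upper II}). In \Cref{sharp} we construct, for every $m$,
a uniquely ordered field $K$ with $p(K)=m$ and $p(K(X))\ge m+2$ that has a real
cubic extension $L$ with $p(L)=m+1$. For uniquely ordered fields this determines
the maximal growth in algebraic extensions, and it determines the possible
values of $p(K(X))$ when $p(K)$ is even. When $p(K)$ is odd, our upper and lower
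bounds for the largest value of $p(K(X))$ differ by one.

Earlier general results are Cassels' inequality $p(K(X))\ge p(K)+1$ for real
$K$, and the inequality $p(L)\le[L:K]\,p(K)$ of
\cite[Chapter 7, Proposition 1.13]{Pf-95}. Lam asked whether $p(K(X))$ can be
bounded in terms of $p(K)$. This question, and the question whether $p(K(X))$
can exceed $p(K)+2$, are discussed in \cite{BDGMZ}. We do not treat them for
arbitrary real fields. The upper bounds collected in \cite{BDGMZ} use more
information about $K$ than $p(K)$, such as the cohomological dimension of
$K(\sqrt{-1})$. Over number fields the bound $5$ is due to Pourchet \cite{Po}
for $K(X)$ and to Benoist \cite{Be} for all function fields in one variable; it
is better by one than our general bound. Grimm and Leep \cite{GL} showed, using
the Hasse--Minkowski theorem, that $p(L)\le2$ if $L$ is algebraic over $\Q$ and
has a pythagorean subfield. \Cref{upper} extends this result.

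All fields have characteristic zero, and all quadratic forms are regular. We
write $\sum K^2$ for the set of sums of squares in $K$, and $X_K$ for the
compact space of orderings of $K$. We write $m\times\varphi$ for the orthogonal
sum of $m$ copies of a form $\varphi$, and $i_W(\varphi)$ for its Witt index.

Let $\dim\varphi\ge2$. If $\varphi$ is anisotropic, then $K(\varphi)$ is the
function field of its projective quadric and
$i_1(\varphi)=i_W(\varphi_{K(\varphi)})$. If $\varphi$ is isotropic, we put
$K(\varphi)=K$. An ordering of $K$ extends to $K(\varphi)$ if $\varphi$ is
indefinite at this ordering \cite{ELW}. We write $\varphi\sim\psi$ if $\varphi$
and $\psi$ are isotropic over the same field extensions of $K$.

By Cassels' theorem we mean the following statement: if $K$ is real, $s\in K$,
and $X^2+s$ is a sum of $m+1$ squares in $K(X)$, then $s$ is a sum of $m$
squares in $K$. This and the other basic facts on quadratic forms that we use
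can be found in \cite{La-05}.

\section{Some general results}

This section contains two lemmas that keep sums of squares long in towers of
function fields, and one lemma that shortens sums of squares. We need the
following two theorems. Let $\varphi$ and $\psi$ be anisotropic forms over $K$
of dimension at least $2$.
\begin{enumerate}
\item[(H)] If $\dim\varphi\le2^k<\dim\psi$ for some $k$, then $\varphi$ is
anisotropic over $K(\psi)$ (Hoffmann \cite[Theorem 1]{Ho-95}).
\item[(KM)] If $\varphi$ is isotropic over $K(\psi)$, then
$\dim\psi-i_1(\psi)\le\dim\varphi-i_1(\varphi)$, and in the case of equality
$\psi$ is isotropic over $K(\varphi)$ (Karpenko and Merkurjev
\cite[Theorem 4.1]{KM}).
\end{enumerate}
The first lemma is a well-known consequence of (KM).

\begin{lemma}\label{one negative}
Let $\varphi$ be an anisotropic form over $K$. Let $\psi$ be a diagonal form of
dimension at least $2$ that has exactly one negative entry at some ordering of
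$K$. If $\varphi$ is isotropic over $K(\psi)$, then $\dim\varphi\ge\dim\psi$.
If moreover $\dim\varphi=\dim\psi$, then $\varphi\sim\psi$.
\end{lemma}

\begin{proof}
Since $K(\psi)\ne K$, the form $\psi$ is anisotropic. The ordering extends to
$K(\psi)$, so $i_1(\psi)=1$. By (KM),
\[\dim\psi-1\le\dim\varphi-i_1(\varphi)\le\dim\varphi-1 .\]
If the dimensions agree, then (KM) gives rational maps between the two quadrics
in both directions. By the Lang--Nishimura lemma they have points over the same
fields.
\end{proof}

\begin{lemma}\label{Witt index}
Let $\varphi\sim\psi$ be anisotropic forms over $K$, both of dimension $2^k+r$,
where $k\ge1$ and $1\le r\le2^k$. For every extension $E/K$ we have
$i_W(\varphi_E)\ge r$ if and only if $i_W(\psi_E)\ge r$.
\end{lemma}

\begin{proof}
Let $Y$ and $Y'$ be the quadrics of $\varphi$ and $\psi$. We work in Chow groups
modulo $2$ over an algebraic closure, and we let $h$ denote the hyperplane class
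on either quadric. The class $h^{r-1}$ has dimension $2^k-1\ge\frac12\dim Y$.
As the quadrics are anisotropic, it is the only nonzero class of this dimension
that is defined over $K$.

By Vishik's theorem on excellent connections \cite{Vi}, a direct summand of the
motive of $Y$ that contains the Tate motive $\mathbb{Z}$ over the algebraic
closure also contains the upper Tate motive $\mathbb{Z}(2^k-1)$. In other words,
a projector on $Y$ of odd multiplicity that is defined over $K$ fixes $h^{r-1}$.

Let $\alpha$ and $\beta$ be the classes of the closures of the graphs of rational
maps $Y\dashrightarrow Y'$ and $Y'\dashrightarrow Y$. They have multiplicity
one. Some power of $\beta\circ\alpha$ is a projector, because it lies in a
finite ring. Hence $\alpha_*(h^{r-1})\neq0$, and so $\alpha_*(h^{r-1})=h^{r-1}$.

Suppose that $i_W(\psi_E)\ge r$, and let $l$ be the class of an
$(r-1)$-dimensional linear subspace of $Y'_E$. Then
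\[\deg\bigl(\alpha^*(l)\cdot h^{r-1}\bigr)
=\deg\bigl(l\cdot\alpha_*(h^{r-1})\bigr)=1 .\]
So $Y_E$ has a cycle of dimension $r-1$ and odd degree. This implies
$i_W(\varphi_E)\ge r$ by \cite[Section 72]{EKM}. The converse follows by
symmetry.
\end{proof}

\begin{lemma}\label{norms}
Let $K$ be a real field with $p(K)=m<\infty$, let $F/K$ be an extension, let
$f\in F^\times$, and let $n\ge0$. Suppose that there are a partition
$X_K=U_1\cup\dots\cup U_r$, finite extensions $E_i/K$, and elements
$\lambda_i\in E_i^\times$ such that the following statements hold for each $i$.
\begin{enumerate}
\item $f$ is a sum of $2^n$ squares in $F\otimes_KE_i$.
\item An ordering of $K$ lies in $U_i$ if and only if it has an odd number of
extensions to $E_i$ at which $\lambda_i$ is negative.
\end{enumerate}
Then $f$ is a sum of $2^n(1+\lceil m/2^n\rceil)$ squares in $F$.
\end{lemma}

\begin{proof}
The sign of $N_{E_i/K}(\lambda_i)$ at an ordering is the product of the signs of
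$\lambda_i$ at the extensions of this ordering. By (2), this norm is negative
exactly on $U_i$. Hence
\[s=-\prod_{i=1}^rN_{E_i/K}(\lambda_i)\]
is totally positive, and so it is a sum of $m$ squares in $K$.

By (1), the Pfister form $\pi=2^n\times\qf{1,-f}$ is hyperbolic over each field
factor of $F\otimes_KE_i$. Scharlau's norm principle
\cite[Chapter VII, Theorem 4.3]{La-05}, applied to each factor, shows that
$N_{E_i/K}(\lambda_i)$ is a similarity factor of $\pi$ over $F$. Therefore
$\pi\otimes\qf{1,s}$ is hyperbolic, which means that
\[2^n\times\qf{1,s}\cong2^n\times\qf{f,fs}.\]
So $f=a+sb$, where $a$ and $b$ are sums of $2^n$ squares in $F$. Write $s$ as a
sum of $\lceil m/2^n\rceil$ terms, each a sum of $2^n$ squares. The product of
each term with $b$ is again a sum of $2^n$ squares.
\end{proof}

\section{Rational function fields with prescribed pythagoras number}

We want to make all positive polynomials sums of $m+1$ squares, while one
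constant continues to need $m$ squares. The key step is to represent a given
polynomial, of arbitrary degree, by a ternary form with constant coefficients.
We use the relation between sums of squares and divisor classes on real
hyperelliptic curves, which goes back to Witt and to Cassels, Ellison and
Pfister \cite{CEP}, and we let the curve vary through its quadratic twists.

\begin{proposition}\label{ternary}
Let $(K,P)$ be an ordered field with real closure $R$. Let $f\in K[X]$ be
squarefree, nonconstant, and positive on $R$. There are a finitely generated
extension $K'/K$ and $b_1,b_2,b_3\in K'^{\times}$ such that the following
statements hold.
\begin{enumerate}
\item Every anisotropic form over $K$ is anisotropic over $K'$.
\item The form $\qf{b_1,b_2,b_3}$ represents $f$ over $K'(X)$.
\item $P$ has extensions $P_+$ and $P_-$ to $K'$ such that $b_1$ and $b_2$ are
positive at both, while $b_3$ is positive at $P_+$ and negative at $P_-$.
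\end{enumerate}
\end{proposition}

\begin{proof}
Let $\deg f=2g+2$. Let $S=\operatorname{Spec}K[c,c^{-1}]$, and let $C\to S$ be
the family of smooth projective curves of genus $g$ given by
\[y^2=c\,f(X).\]
The relative Picard scheme $W=\operatorname{Pic}^{g+1}_{C/S}$ is smooth over $S$
with geometrically irreducible fibers; see \cite[Chapters 8 and 9]{BLR}. So $W$
is a smooth geometrically irreducible variety over $K$. We put $K'=K(W)$.

The curve with $c=f(0)$ has the rational point $(X,y)=(0,f(0))$. Taking $g+1$
times this point gives a point $w_-\in W(K)$. Since $W$ is smooth, (1) follows
from the Lang--Nishimura lemma.

We next construct a point $w_+\in W(R)$ with $c=-1$. Write $f=h\bar h$ with
$h\in R(\sqrt{-1})[X]$, where the bar denotes conjugation. On the curve
$y^2=-f$, let $D$ be the sum of the $g+1$ ramification points above the roots of
$h$. The function $u=y/h$ satisfies
\[\dv(u)=\bar D-D,\qquad u\bar u=-1 .\]
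So the class of $D$ is invariant under conjugation and defines a point
$w_+\in W(R)$. No divisor in this class is defined over $R$. Indeed, if
$D+\dv(v)$ were invariant, then $u=\kappa v/\bar v$ for a constant $\kappa$, and
we would get $\kappa\bar\kappa=-1$. Moreover $D$ is nonspecial: the regular
differentials are $A(X)\,dX/y$ with $\deg A<g$, and such a differential vanishes
on $D$ only if $A=0$.

Let $Z=\operatorname{Sym}_S^{g+1}C\to W$ be the Abel map. Its geometric fibers
are the complete linear systems. The nonspecial classes form an open subset of
$W$, which contains $w_+$, and their linear systems are pencils by the
Riemann--Roch theorem. Hence the generic fiber of $Z\to W$ is a smooth conic over
$K'$. Let $\tau$ be a ternary form of determinant $1$ that defines this conic.

The generic point of $C_{K'}$ lies on exactly one member of the pencil.
Therefore $\tau$ is isotropic over $K'(X)(\sqrt{cf})$. If $\tau$ is isotropic
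over $K'(X)$, then it is universal. Otherwise it has a subform
$\qf{e,-cfe}$ over $K'(X)$ by \cite[Chapter VII, Theorem 3.1]{La-05}, and then
$\tau\cong\qf{e,-cfe,-cf}$ by comparing determinants. In both cases $\tau$
represents $-cf$. Diagonalizing $-c\,\tau\cong\qf{b_1,b_2,b_3}$ over $K'$ gives
(2). This form has determinant $-c$.

As $w_\pm$ is a smooth $R$-point, there is an $R$-place $R(W)\to R\cup\{\infty\}$
centered at $w_\pm$. Choose an ordering of $R(W)$ compatible with this place, and
let $P_\pm$ be its restriction to $K'$.

At $P_-$ we have $c>0$, so the number of negative $b_i$ is odd. They are not all
negative, by (2) and because $f$ is positive at an extension of $P_-$ to $K'(X)$.
We renumber so that $b_3$ is the only negative one.

The place centered at $w_+$ extends to an $R$-valued place on the real closure
$R'$ of $R(W)$ at the chosen ordering. If $\tau$ were isotropic over $R'$, then,
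since $Z\to W$ is proper, the fiber of $Z$ above $w_+$ would have an $R$-point.
We saw that it has none. So $\tau$ is definite at $P_+$, and it is positive
definite because its determinant is $1$. Since $c<0$ at $P_+$, all $b_i$ are
positive at $P_+$. This proves (3).
\end{proof}

Only $P_+$ will be kept in the construction. The ordering $P_-$ serves to rule
out the case of equality in \Cref{one negative}.

\begin{proposition}\label{step}
Let $(K,P)$ and $f$ be as in \Cref{ternary}, and let $m\ge2$. Let $q$ be an
anisotropic form of dimension $m$ over $K$ that is indefinite at $P$. Then
$(K,P)$ has a finitely generated ordered extension $\widetilde K$ such that $q$
is anisotropic over $\widetilde K$ and $f$ is a sum of $m+1$ squares in
$\widetilde K(X)$.
\end{proposition}

\begin{proof}
Take $K'$, $b_1,b_2,b_3$ and $P_\pm$ from \Cref{ternary}. Put $K_0=K'$ and
$\theta_0=(m+1)\times\qf1$. For $j=1,2,3$, let
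\[\psi_j=\theta_{j-1}\perp\qf{-b_j},\qquad K_j=K_{j-1}(\psi_j),\]
and write $\theta_{j-1}\cong\qf{b_j}\perp\theta_j$ over $K_j$. The forms
$\psi_1,\psi_2,\psi_3$ have dimensions $m+2$, $m+1$, $m$. Each $\theta_j$ is a
subform of $\theta_0$, and so it is positive definite at all orderings. Hence
$P_+$ and $P_-$ extend to $K_2$, and $P_+$ extends further to $K_3$. At $P_+$,
each $\psi_j$ has exactly one negative entry.

Put $\widetilde K=K_3$. Over this field $\qf{b_1,b_2,b_3}$ is a subform of
$(m+1)\times\qf1$. So $f$ is a sum of $m+1$ squares in $\widetilde K(X)$.

The form $q$ is anisotropic over $K_0$, and by \Cref{one negative} also over
$K_2$. If it were isotropic over $K_3$, the same lemma would give $q\sim\psi_3$
over $K_2$. But over the real closure of $K_2$ at $P_-$, the form $q$ is
isotropic and $\psi_3$ is positive definite. This is a contradiction.
\end{proof}

\begin{theorem}\label{main}
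For every integer $m\ge1$ there is a uniquely ordered field $K$ with $p(K)=m$ and
$p(K(X))=m+1$.
\end{theorem}

\begin{proof}
For $m=1$ take $K=\R$. Let $m\ge2$. Let $a$ be a variable, and order $\Q(a)$ so
that $a>0$. The form $q=(m-1)\times\qf1\perp\qf{-a}$ is anisotropic and
indefinite.

Anisotropy is preserved in unions of chains of fields. We apply \Cref{step}
successively to each of the countably many squarefree, nonconstant polynomials
over $\Q(a)$ that are positive on the real closure, and take the union. We repeat
this countably many times and take the union again. The result is an ordered
field $K$, with real closure $R$, such that $q$ is anisotropic over $K$ and every
squarefree, nonconstant $f\in K[X]$ that is positive on $R$ is a sum of $m+1$
squares in $K(X)$.

This applies to $X^2+s$ for each positive $s\in K$. By Cassels' theorem, $s$ is a
sum of $m$ squares. So $K$ is uniquely ordered, and $p(K)=m$ because $a$ is not a
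sum of $m-1$ squares.

A nonzero element of $\sum K(X)^2$ is a square times a squarefree polynomial.
This polynomial is nonnegative on $R$, and hence positive on $R$. Thus
$p(K(X))\le m+1$. Finally, $X^2+a$ is not a sum of $m$ squares by Cassels'
theorem.
\end{proof}

\section{Extensions of uniquely ordered fields}

A field $E$ has the \textit{strong approximation property} (SAP) if every clopen
subset of $X_E$ is the set of orderings at which some element of $E^\times$ is
negative. We call a real field \textit{hereditarily SAP} if all of its finite
extensions have this property.

\begin{example}\label{SAP}
Every uniquely ordered field $K$ is hereditarily SAP. To see this, let $E/K$ be
finite, and let $v$ be a valuation on $E$ with real residue field. By the
Baer--Krull theorem, $v(K^\times)$ is $2$-divisible. It has finite index in the
torsion-free group $v(E^\times)$, which is therefore $2$-divisible too. So $E$
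has SAP by the valuation-theoretic criterion in \cite[Section 17]{La-83}. Real
algebraic extensions of $\Q$ are hereditarily SAP by the same criterion.
\end{example}

\begin{theorem}\label{upper}
Let $K$ be hereditarily SAP with $p(K)=m<\infty$, and let $F/K$ be an extension
of transcendence degree $n<\infty$. Then
\[p(F)\le2^n\bigl(1+\lceil m/2^n\rceil\bigr).\]
In particular, $p(F)\le m+1$ if $F/K$ is algebraic.
\end{theorem}

\begin{proof}
Let $f\in\sum F^2$ be nonzero. We may assume that $F/K$ is finitely generated.

Let $P\in X_K$, with real closure $R$. Then $F\otimes_KR$ is a finite product of
fields of transcendence degree $n$ over $R$. By Pfister's theorem
\cite[Chapter XI, Theorem 4.10]{La-05}, $f$ is a sum of $2^n$ squares in each of
them. Hence there is a finite extension $E=K(\vartheta)\subseteq R$ such that $f$
is a sum of $2^n$ squares in $F\otimes_KE$.

Let $h$ be the minimal polynomial of $\vartheta$ over $K$, of degree $d$. Let
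$V\subseteq X_E$ be the clopen set of orderings at which the nonzero elements
$h'(\vartheta),\dots,h^{(d)}(\vartheta)$ have the same signs as in $R$. By Thom's
lemma, a root of $h$ in a real closed field is determined by the signs of the
derivatives of $h$ at this root. So the restriction map $V\to X_K$ is injective.
Its image contains $P$, and it is clopen because $X_E\to X_K$ is open and closed
\cite{ELW}.

Finitely many of these images cover $X_K$. After shrinking them, we obtain a
partition of $X_K$ into clopen sets $U_i$, finite extensions $E_i/K$ satisfying
\Cref{norms} (1), and clopen sets $V_i\subseteq X_{E_i}$ that map bijectively
onto $U_i$. By SAP there is $\lambda_i\in E_i^\times$ that is negative exactly on
$V_i$. Now \Cref{norms} applies.
\end{proof}

\noindent
Remark: Together with Cassels' theorem, this gives
\[m+n\le p(K(X_1,\dots,X_n))<m+2^{n+1}.\]
So for each fixed $n$, the set of pythagoras numbers of real rational function
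fields in $n$ variables has bounded gaps.

\medskip

\noindent
Remark: The hypothesis on $K$ cannot be omitted. We have
$p(\Q_{\mathrm{pyth}}(X))\ge3$ for the pythagorean closure $\Q_{\mathrm{pyth}}$
of $\Q$; see \cite{GL}. So $\Q_{\mathrm{pyth}}$ has a finite nonreal extension
$\ell$ in which $-1$ is not a square. The field $\Q_{\mathrm{pyth}}(\!(t)\!)$ is
pythagorean, but $t$ is not a sum of two squares in its finite nonreal extension
$\ell(\!(t)\!)$.

\section{Fields with finitely many orderings}

A field with finitely many orderings need not have SAP. For the rational function
field we can argue with real places instead of orderings. Let $M(K)$ be the space
of places $K\to\R\cup\{\infty\}$. We recall from \cite[Section 9]{La-83} that
$M(K)$ is a compact Hausdorff quotient of $X_K$, and that elements of $K$ define
continuous maps $M(K)\to\R\cup\{\infty\}$. The elements that are finite
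everywhere form a ring that separates points, and so they are dense in the ring
of continuous real functions on $M(K)$.

\begin{theorem}\label{upper II}
Let $K$ be a real field with $p(K)=m<\infty$. Assume that $K$ has finitely many
orderings or, more generally, that $M(K)$ is totally disconnected. Then
$p(K(X))\le m+2$ if $m$ is even, and $p(K(X))\le m+3$ if $m$ is odd.
\end{theorem}

\begin{proof}
Let $f\in K[X]$ be a nonzero sum of squares. Let $\xi\in M(K)$, with valuation
ring $\mathcal O$ and residue field $k\subseteq\R$. Let $K_\xi$ be the unramified
extension of the henselization of $(K,\mathcal O)$ whose residue field is the
real closure of $k$ in $\R$. By Hensel's lemma, $K_\xi$ is pythagorean and its
finite nonreal extensions contain $\sqrt{-1}$. A monic irreducible factor of $f$
over $K_\xi$ of odd multiplicity has a nonreal root field, so it is a norm from
$K_\xi(\sqrt{-1})[X]$. Hence $f$ is a sum of two squares in $K_\xi(X)$.

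The valuation ring of $K_\xi$ is a directed union of localizations of standard
\'etale $\mathcal O$-algebras. So $f$ is a sum of two squares in $E(X)$ for some
$E=K(\vartheta)$, where the minimal polynomial $h$ of $\vartheta$ lies in
$\mathcal O[T]$ and $\xi(h)$ has a simple real root. Choose rational numbers
$r_1<r_2$ with $\xi(h(r_1)h(r_2))<0$. Let $U'$ be the open neighborhood of $\xi$
on which the coefficients of $h$ are finite and $h(r_1)h(r_2)$ is negative.

Let $U\subseteq U'$ be any clopen subset of $M(K)$. No place of $E$ above $U$
maps $\vartheta$ to $r_1$ or $r_2$. Therefore
\[V=\{\zeta\in M(E) : \zeta|_K\in U,\ r_1<\zeta(\vartheta)<r_2\}\]
is clopen. By density there is $\lambda\in E$ whose values on $M(E)$ are finite,
negative on $V$, and positive outside $V$.

Let $P\in X_K$. If the place of $P$ is not in $U$, then $\lambda$ is positive at
all extensions of $P$. If it is in $U$, then the extensions of $P$ at which
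$\lambda$ is negative correspond to the roots of $h$ between $r_1$ and $r_2$ in
the real closure at $P$. Their number is odd.

Since $M(K)$ is compact and totally disconnected, it has a finite partition into
such sets $U$. We apply \Cref{norms}, with $F=K(X)$ and $n=1$, to their preimages
in $X_K$.
\end{proof}

\section{Uniquely ordered fields admitting extensions with larger pythagoras number}

We now show that the bounds $m+1$ and $m+2$ are attained. We use a tower of
function fields as in \cite{Ho-99}, and we follow three conjugate elements of a
cyclic cubic extension through the tower. For related constructions concerning
the $u$-invariant, see \cite{LM}.

\begin{proposition}\label{cubic}
For every $m\ge1$ there is a uniquely ordered field $K$ with $p(K)=m$ that has a
real cyclic cubic extension $L$ with $p(L)=m+1$.
\end{proposition}

\begin{proof}
Let $L_0$ be the rational function field over $\Q$ in the variables $x_{i,\nu}$,
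where $1\le i\le3$ and $0\le\nu\le m$. Put $f_i=\sum_\nu x_{i,\nu}^2$. By Cassels'
theorem, $f_i$ is not a sum of $m$ squares in $L_0$. Let $K_0$ be the fixed field
of the automorphism that permutes the indices $i$ cyclically, and fix an ordering
of $K_0$.

We choose a chain of ordered fields $K_0\subseteq K_1\subseteq\cdots$ with
\[K_{j+1}=K_j(\psi_j),\qquad \psi_j=m\times\qf1\perp\qf{-s_j},\qquad
0<s_j\in K_j,\]
such that every positive element of $K=\bigcup_jK_j$ occurs among the $s_j$. Then
$K$ is uniquely ordered and $p(K)\le m$. Each nontrivial step is a purely
transcendental extension followed by a quadratic one. So
$L_j=K_j\otimes_{K_0}L_0$ and $L=\bigcup_jL_j$ are cyclic cubic field extensions
of $K_j$ and $K$. The orderings extend to them, and $L_{j+1}=L_j(\psi_j)$ by
Springer's theorem. By \Cref{upper} we have $p(L)\le p(K)+1\le m+1$. It therefore
suffices to show that $p(L)>m$.

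First suppose that $m$ is a power of $2$. Put $g_1=f_2f_3$, $g_2=f_3f_1$ and
$g_3=f_1f_2$. We show by induction on $j$ that no $g_i$ is a sum of $m$ squares in
$L_j$. For $j=0$ this follows by specializing one of the two factors to $1$.
Suppose that it holds for $j$ and fails for $j+1$. By conjugation, all three
anisotropic Pfister forms $m\times\qf{1,-g_i}$ over $L_j$ become hyperbolic over
$L_j(\psi_j)$. As $\psi_j$ is a neighbor of the Pfister form
$m\times\qf{1,-s_j}$, they are all isometric to this form. Hence
$m\times\qf{g_1}\cong m\times\qf{g_2}$ over $L_j$. So $g_1g_2=f_3^2g_3$ is a sum of
$m$ squares in $L_j$, a contradiction.

Now suppose that $2^k<m<2^{k+1}$. Put $m'=2^{k+1}-m$ and
\[q_i=m\times\qf1\perp\qf{-f_i},\qquad q_i'=m'\times\qf1\perp\qf{f_i}.\]
We use the auxiliary nonreal field
\[E_0=L_0\bigl(\sqrt{-f_1}\bigr)\bigl((2^k+1)\times\qf1\bigr).\]
Clearly $q_1'$ is isotropic over $E_0$. The form $q_2'$ has dimension
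$m'+1\le2^k$, and it is anisotropic over the real field $F$ generated by the
$x_{2,\nu}$ and $x_{3,\nu}$. The field $L_0(\sqrt{-f_1})$ is purely transcendental
over $F((m+2)\times\qf1)$. Two applications of (H) show that $q_2'$ is anisotropic
over $E_0$.

For every $j$, the extension $L_j/L_0$ embeds in a purely transcendental extension
$E_j$ of $E_0$. This follows by induction: since $m\ge2^k+1$, the form $\psi_j$ is
isotropic over $E_j$, and so its quadric is rational over $E_j$. Thus $q_1'$ is
isotropic and $q_2'$ is anisotropic over $E_j$.

The Pfister form $2^{k+1}\times\qf1$ is hyperbolic over $E_j$, so $q_i$ is Witt
equivalent to $-q_i'$ over $E_j$. Let $r=m+1-2^k$. Since
$\dim q_i-2r=\dim q_i'-2$, we obtain
\begin{equation}\label{indices}
i_W\bigl((q_1)_{E_j}\bigr)\ge r,\qquad i_W\bigl((q_2)_{E_j}\bigr)<r .
\end{equation}

The forms $q_i$ are anisotropic over $L_0$. Suppose that they are anisotropic over
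$L_j$ and that one of them is isotropic over $L_{j+1}$. By conjugation, all of them
are. \Cref{one negative} gives $q_1\sim\psi_j\sim q_2$ over $L_j$. By
\Cref{Witt index}, this contradicts \eqref{indices}. Hence $q_1$ is anisotropic
over $L$, and $p(L)>m$.
\end{proof}

To pass from a finite extension to the rational function field we use a known
device involving power series; compare \cite{BDGMZ}.

\begin{theorem}\label{sharp}
For every $m\ge1$ there are a uniquely ordered field $K$ and a real cyclic cubic
extension $L/K$ such that
\[p(K)=m,\qquad p(L)=m+1,\qquad p(K(X))\ge m+2 .\]
\end{theorem}

\begin{proof}
Let $\ell/k$ be the extension constructed in \Cref{cubic}. Let $K$ and $L$ be the
fields of Puiseux series in $t$ over $k$ and $\ell$. Every nonzero Puiseux series
is a square times its leading coefficient, and $k$ and $\ell$ are real. Hence $K$
is uniquely ordered, $p(K)=m$ and $p(L)=m+1$.

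Write $\ell=k(\vartheta)$, and let $h$ be the minimal polynomial of $\vartheta$.
Choose $a_0,\dots,a_m\in k[X]$ such that $b=\sum_\nu a_\nu(\vartheta)^2$ is not a
sum of $m$ squares in $\ell$. Put
\[f=\sum_\nu a_\nu(X)^2+\bigl(h(X)/t\bigr)^2\in K[X].\]
We embed $K(X)$ in $L(Y)$ by $X\mapsto\vartheta+tY$. The Gauss extension of the
$t$-adic valuation to $L(Y)$ has the real residue field $\ell(Y)$, and $f$ has
residue $b+(h'(\vartheta)Y)^2$. If $f$ were a sum of $m+1$ squares, then so would
be its residue. This contradicts Cassels' theorem.
\end{proof}

We combine \Cref{main}, \Cref{upper} and \Cref{sharp} with Cassels' theorem.

\begin{corollary}
Let $m\ge1$, and let $K$ range over the uniquely ordered fields with $p(K)=m$.
\begin{enumerate}
\item The largest pythagoras number of an algebraic extension of such a field is
$m+1$.
\item If $m$ is even, then the values of $p(K(X))$ are exactly $m+1$ and $m+2$.
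\item If $m$ is odd, then the smallest value of $p(K(X))$ is $m+1$, and the largest
is $m+2$ or $m+3$.
\end{enumerate}
\end{corollary}

\end{document}
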